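\documentclass[10pt,reqno]{amsart}

\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand*{\X}{\mathcal{X}}
\newcommand*{\M}{\mathcal{M}}
\newcommand*{\F}{\mathcal{F}}
\newcommand*{\B}{\mathcal{B}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\e}{\mathrm{e}}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ent}{Ent}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{hyp}{Hypothesis}
\numberwithin{equation}{section}

\begin{document}

\title[Transversality and ergodicity of selection-mutation equations]{On a transversality condition for the ergodicity of selection-mutation equations with drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a condition on the drift of a nonlocal selection-mutation equation, in any dimension, under which bounded solutions converge exponentially fast, once rescaled, to an integrable eigenfunction.
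This holds for every H\"older fitness and however rare the mutations are.
The condition is satisfied by all structurally stable vector fields.
The concentration phenomenon of the driftless equation is therefore ruled out by a generic drift on a compact orientable surface, and by a generic gradient drift on any compact manifold.
The convergence need not come from a spectral gap in $L^1$: the growth rate may lie strictly below the spectral bound, and in the limit of rare mutations it is a topological pressure.
\end{abstract}

\maketitle

\section{The main result}

This paper deals with the large time asymptotics of the equation
\begin{equation}\label{eq:main}
\partial_tu(t,x)+\Div\big(b(x)u(t,x)\big)=\int_\X u(t,y)q(y,x)\,dy+a(x)u(t,x),\qquad x\in\X,
\end{equation}
for a population with fitness $a$ and mutation kernel $q$, whose traits are transported by a drift $b$.
When $b=0$ and mutations are rare, the population may concentrate on the fittest trait.
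Cloez and Gabriel~\cite{CG} showed that a constant drift on the real line always prevents this.
We want to know which drifts have the same effect in any dimension.

\

The trait space $\X$ is either a connected open subset of $\R^d$, or a compact connected Riemannian manifold without boundary, and $dx$ is the volume.
The vector field $b$ is of class $C^2$, with flow $(\phi_t)_{t\in\R}$, and $a$ is continuous.
In the Euclidean case $a$ and $b$ are defined on the whole of $\R^d$, the derivative $b'$ is bounded, $a(x)\to-\infty$ as $|x|\to\infty$, and the individuals that the flow takes out of $\X$ are lost.
The kernel $q$ is measurable and there are $r_0,\kappa_0,\bar q>0$ such that
\begin{equation}\label{eq:q}
\kappa_0\1_{d(x,y)<r_0}\leq q(x,y)\leq\bar q\qquad\text{and}\qquad\int_\X q(x,y)\,dy\leq\bar q.
\end{equation}
For an open set $B$ we write $B[t]=\{x:\ \phi_s(x)\in B\text{ for all }s\in[0,t]\}$, and we set
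\[A_t(x)=\int_0^ta(\phi_s(x))\,ds,\qquad S_tf=\1_{\X[t]}\,\e^{A_t}f\circ\phi_t,\qquad Qf(x)=\int_\X q(x,y)f(y)\,dy.\]
The semigroup of Equation~\eqref{eq:main} is given by the Duhamel formula
\begin{equation}\label{eq:Duhamel}
M_t=S_t+\int_0^tS_sQM_{t-s}\,ds.
\end{equation}
As in~\cite{CG}, kernels also act on measures through $(\mu M_t)(f)=\mu(M_tf)$.
We identify densities with measures, so that $u(t,\cdot)=u_0M_t$.
For a weight $V:\X\to[1,\infty]$, we denote by $\M(V)$ the space of signed measures such that $\|\mu\|_{\M(V)}=|\mu|(V)<\infty$.

\

Our assumptions bear on the \emph{trapped set} $\Gamma$, made of the points whose complete orbit is bounded and contained in $\overline\X$.
For $x\in\Gamma$ we consider the subspaces of the tangent space
\[E^s(x)=\Big\{v:\ \lim_{t\to+\infty}|\phi_t'(x)v|=0\Big\},\qquad E^u(x)=\Big\{v:\ \lim_{t\to-\infty}|\phi_t'(x)v|=0\Big\}.\]

\begin{hyp}\label{ass:trap}
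The set $\Gamma$ is a compact, possibly empty, subset of $\X$.
For every bounded set $K$, the union of the orbit segments which lie in $\X$ and have both endpoints in $K$ is bounded.
\end{hyp}

\begin{hyp}\label{ass:trans}
The drift and the fitness satisfy
\begin{enumerate}[label=(H\arabic*), parsep=2mm]
\item\label{H:trans} $T_x\X=E^s(x)+E^u(x)+\R\,b(x)$ for all $x\in\Gamma$,
\item\label{H:holder} $a$ is H\"older continuous in a neighborhood of $\Gamma$.
\end{enumerate}
\end{hyp}

\

Hypothesis~\ref{ass:trap} only concerns the boundary and infinity, and it is automatic on a compact manifold.

Condition~\ref{H:trans} takes the place of the path crossing condition of~\cite{CG}.
The latter requires the population issued from a point to dominate, up to a delay, the population issued from a neighboring point.
This is impossible for~\eqref{eq:main} when $d\geq2$, because the individuals that have not mutated sit on a curve, which the mutants miss.
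Condition~\ref{H:trans} is an infinitesimal and asymptotic form of crossing: a small displacement can be absorbed by modifying the past of the orbit, its future, and its time parametrization.
The sum need not be direct and the dimensions may depend on $x$.

In dimension one, \ref{H:trans} says that the zeros of $b$ are simple.
On $\R^d$, Hypothesis~\ref{ass:trap} and~\ref{H:trans} hold for nonzero constant drifts, and for affine drifts whose matrix has no eigenvalue on the imaginary axis.
On a compact manifold, \ref{H:trans} holds for every Axiom~A field with the strong transversality property, because the tangent spaces at $x$ to the stable and unstable manifolds of its orbit are contained in $E^s(x)+\R b(x)$ and $E^u(x)+\R b(x)$.
These fields are exactly the $C^1$ structurally stable ones~\cite{Hayashi,Robinson}, and the analogue of~\ref{H:trans} for diffeomorphisms is Ma\~n\'e's characterization~\cite{Mane}.
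They include the Morse-Smale and the Anosov fields.
They are open and dense on orientable surfaces~\cite{Peixoto} and among gradient fields~\cite{Smale}, and they are dense for the uniform norm in every dimension~\cite{Oliveira}.
Note finally that~\ref{H:trans} is unchanged when $b$ is multiplied by a positive constant, so the drift may be arbitrarily slow.

\

\begin{theo}\label{th:main}
Assume Hypotheses~\ref{ass:trap} and~\ref{ass:trans}, and let $q$ be any kernel satisfying~\eqref{eq:q}.
There exist a weight $V:\X\to[1,\infty]$ in $L^1+L^\infty$, a number $\lambda\in\R$, an almost everywhere positive probability density $\gamma\in\M(V)$, a function $h$, and constants $C,\omega>0$, such that $0<h\leq CV$, $\gamma(h)=1$,
\[\gamma M_t=\e^{\lambda t}\gamma,\qquad M_th=\e^{\lambda t}h\quad\text{on }\{V<\infty\},\]
and for all $\mu\in\M(V)$ and $t\geq0$
\begin{equation}\label{eq:conv}
\big\|\e^{-\lambda t}\mu M_t-\mu(h)\gamma\big\|_{\M(V)}\leq C\|\mu\|_{\M(V)}\e^{-\omega t}.
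\end{equation}
In particular, for every $u_0\in L^1\cap L^\infty$ the solution of Equation~\eqref{eq:main} satisfies
\begin{equation}\label{eq:convL1}
\Big\|\e^{-\lambda t}u(t,\cdot)-\Big(\int_\X hu_0\Big)\gamma\Big\|_{L^1}\leq C\big(\|u_0\|_{L^1}+\|u_0\|_{L^\infty}\big)\e^{-\omega t}.
\end{equation}
\end{theo}

\

Estimate~\eqref{eq:convL1} determines $\lambda$, $\gamma$ and $h$ up to null sets.
For $u_0\geq0$ not identically zero, it shows that the trait distribution $u/\!\int u$ tends to $\gamma$ in $L^1$, so that no concentration occurs.

For $b=0$, the principal eigenvector may carry an atom~\cite{BB,Cov13}, and concentration was proved in~\cite{CG2} for the house of cards model.
For a drift of constant sign on an interval, Coville and Hamel~\cite{CH} constructed the principal eigenfunction, and exponential convergence is obtained in~\cite{CG} for $b=1$.
Constant drifts in $\R^d$ are studied by Velleret~\cite{Velleret}.
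The general theories of~\cite{BCGM,FGM} apply once a Harnack type bound or a spectral localization has been checked, which is the whole difficulty here.
For an arbitrary drift on a compact manifold, Liang, Zhang and Zhang~\cite{LZZ} recently proved that a principal eigenvalue in the classical sense exists if and only if the spectral bound exceeds the growth bound of the transport part, and that this may fail for all small mutation rates.
Theorem~\ref{th:main} does not need this inequality.
We will see in Section~\ref{sec:app} that it covers many situations where $h$ is unbounded and $\lambda$ is strictly smaller than the spectral bound.

When $d\geq3$, Condition~\ref{H:trans} is not $C^1$ dense, and we do not know whether the conclusion holds for a $C^1$ generic drift.
Also, contrary to~\cite{CG}, we do not allow singular mutation kernels; an example at the end of this section shows that they cannot be allowed in general.

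\

The proof compares the population with its part that has not mutated.
For a bounded open set $B\subset\X$, define
\[G_B(t)=\int_{B[t]}\e^{A_t(x)}\,dx.\]
Let $U\subset\X$ be a bounded open set containing $\Gamma$.
There is an integer $T$ such that every orbit segment contained in $B$ lies in $U$ once its first and last $T$ units of time are removed.
Otherwise, a limit of such segments would be a complete orbit in $\overline B$ which leaves $U$.
The change of variable $x\mapsto\phi_T(x)$ then gives
\begin{equation}\label{eq:cut}
G_B(t+2T)\leq C\,G_U(t)\qquad\text{for all }t\geq0.
\end{equation}
From now on we fix a nonempty open set $U\supset\Gamma$ with compact closure in $\X$ (on a manifold, $U=\X$), and we set
\[G=G_U,\qquad P=\limsup_{t\to\infty}\frac1t\log G(t)\in[-\infty,\infty),\qquad\widehat G(z)=\int_0^\infty\e^{-zt}G(t)\,dt.\]
By~\eqref{eq:cut}, neither $P$ nor the condition~\eqref{eq:div} below depends on the choice of $U$.

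\begin{prop}\label{prop:crit}
Assume Hypothesis~\ref{ass:trap}. If
\begin{equation}\label{eq:div}
\lim_{z\downarrow P}\widehat G(z)=+\infty,
\end{equation}
then the conclusion of Theorem~\ref{th:main} holds, with $\lambda>P$.
If~\eqref{eq:div} fails and $q$ is replaced by $\varepsilon q$ with $\varepsilon>0$ small enough, then the mass of the solution issued from $\1_U$ is not equivalent to $c\,\e^{\lambda t}$ for any $c>0$ and $\lambda\in\R$.
\end{prop}

For $b=0$ on a compact manifold, \eqref{eq:div} is the classical condition that $1/(\max a-a)$ is not integrable.
The heart of the paper is the following inequality, which says that the past and the future of a trait can be decoupled at a bounded cost.

\begin{prop}\label{prop:sub}
Assume Hypotheses~\ref{ass:trap} and~\ref{ass:trans}. There exist $C>0$ and an integer $T\geq0$ such that for all integers $p,m\geq1$
\[G(p+m+T)\leq C\,G(p)\,G(m).\]
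\end{prop}

For transitive Anosov flows this follows from the work of Bowen and Ruelle~\cite{BR}.
For smooth Axiom~A flows with strong transversality, related information is contained in the meromorphic continuation of the resolvent obtained by Meddane~\cite{Meddane}.
Our proof uses neither invariant foliations nor microlocal analysis.
We insert a jump in an orbit and correct it by a vector field on the space of paths whose divergence is bounded independently of the length of the path.
The form of this field is borrowed from Malliavin's integration by parts and from least squares shadowing~\cite{WHB}.

\medskip

\begin{proof}[Proof of Theorem~\ref{th:main}]
It suffices to check~\eqref{eq:div}.
If $P=-\infty$, it holds because $G$ is positive near $t=0$.
Otherwise we iterate Proposition~\ref{prop:sub} to get $G(j(p+T)-T)\leq C^{j-1}G(p)^j$ for all $j\geq1$.
Since $G(t+s)\leq\e^{s\sup a}G(t)$, letting $j\to\infty$ yields $\e^{P(p+T)}\leq CG(p)$ for all $p\geq1$.
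Hence $G(t)\geq c\,\e^{Pt}$ for all $t\geq0$, and~\eqref{eq:div} follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:crit}]
Let $R_z=\int_0^\infty\e^{-zt}S_t\,dt$ and $V_z=R_z\1$, with values in $[0,\infty]$.
Iterating~\eqref{eq:Duhamel} gives the identity between nonnegative kernels
\begin{equation}\label{eq:res}
\int_0^\infty\e^{-zt}M_t\,dt=\sum_{n\geq0}R_z(QR_z)^n.
\end{equation}

\paragraph{\bf Step \#1}
We show that if $\widehat G(z)<\infty$, then $V_z\in L^1+L^\infty$, so that $QV_z$ is bounded by~\eqref{eq:q}.
When $\X$ is bounded or compact, \eqref{eq:cut} with $B=\X$ gives directly $V_z\in L^1$.
Otherwise, set $L=1+\sup|\Div b|$ and take a closed ball $K$ outside of which $a\leq z-L$.
By Hypothesis~\ref{ass:trap}, there is a bounded open set $B\subset\X$ which contains every orbit segment in $\X$ that starts at most one unit of time before a visit to $K$ and ends at most one unit of time after a visit to $K$.
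By~\eqref{eq:cut}, the function
\[W=\int_0^\infty\1_{B[t]}\,\e^{A_t-zt}\,dt\]
is integrable.
Let $x\in\X[t]$. If its orbit avoids $K$ during $[0,t]$, then $\e^{A_t(x)-zt}\leq\e^{-t}$.
If not, let $t_1\leq t_2$ be the first and last times in $K$, and put $i=\lfloor t_1\rfloor$ and $j=\lfloor t-t_2\rfloor$.
The orbit is in $B$ during $[i,t-j]$ and outside $K$ during the rest of $[0,t]$.
Summing over the values of $i,j$ and integrating in $t$, we obtain
\[V_z\leq1+\sum_{i,j\geq0}\e^{-L(i+j)}\,W\circ\phi_i.\]
The sum is integrable because $\|W\circ\phi_i\|_{L^1}\leq\e^{(L-1)i}\|W\|_{L^1}$.

This already gives the second assertion.
Indeed, for the kernel $\varepsilon q$ and $u_0=\1_U$, \eqref{eq:res} yields
\begin{equation}\label{eq:small}
\int_0^\infty\e^{-zt}\|u(t,\cdot)\|_{L^1}\,dt\leq\frac{\int_UV_z}{1-\varepsilon\sup QV_z}<\infty\qquad\text{if }\widehat G(z)<\infty\text{ and }\varepsilon\sup QV_z<1.
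\end{equation}
If~\eqref{eq:div} fails, then $P$ is finite and~\eqref{eq:small} applies with $z=P$, which excludes $\lambda\geq P$.
The inequality $\|u(t,\cdot)\|_{L^1}\geq G(t)$ excludes $\lambda<P$.

\medskip

\paragraph{\bf Step \#2}
Let $K$ be an open set with compact closure in $\X$, and let $z_1\in\R$.
We claim that there are $k\geq1$ and $c>0$ such that
\begin{equation}\label{eq:minor}
(QR_z)^kQf\geq c\,\1_K\int_Kf\qquad\text{for all }f\geq0\text{ and }z\leq z_1.
\end{equation}
Take a connected open set $K'\supset\overline K$ with compact closure in $\X$, and let $J$ be the operator with kernel $\1_{d(x,y)<r_0/2}$ on $K'\times K'$.
For small $t$, the backward orbit of duration $t$ of any point of $K'$ stays in $\X$ and within distance $r_0/2$ of this point.
A change of variable and~\eqref{eq:q} give $QS_t\geq cJ$ for these $t$, hence $QR_z\geq cJ$, and also $Q\geq\kappa_0J$.
The kernels of the powers of $J$ are lower semicontinuous, and by connectedness the open sets where they are positive increase to $K'\times K'$.
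One of these kernels is thus bounded below on $\overline K\times\overline K$, which proves~\eqref{eq:minor}.

Assume now~\eqref{eq:div}, and take $K=U$ and $z_1>P$.
Since $\int_UR_z\1_U\geq\widehat G(z)$, we get from~\eqref{eq:minor} that $(QR_z)^{k+1}\1_U\geq c\,\widehat G(z)\1_U$.
Choose $z_*\in(P,z_1]$ such that $c\,\widehat G(z_*)\geq1$.
Then~\eqref{eq:res} gives
\begin{equation}\label{eq:zstar}
\int_0^\infty\e^{-z_*t}\Big(\int_UM_t\1_U\Big)dt=+\infty.
\end{equation}

\medskip

\paragraph{\bf Step \#3}
Fix $z_0\in(P,z_*)$ and set $V=1+V_{z_0}$.
We have $S_tV_{z_0}\leq\e^{z_0t}V_{z_0}$.
Moreover $S_t\1\leq CS_s\1$ for $0\leq s\leq t\leq s+1$, and integrating over $s\in[t-1,t]$ gives, for any $z$,
\begin{equation}\label{eq:StV}
S_t\1\leq C_z\,\e^{zt}V_z\qquad\text{for all }t\geq1.
\end{equation}
Together with Step~\#1, this shows that
\begin{equation}\label{eq:Lyap}
S_tV\leq C\e^{z_0t}V\qquad\text{and}\qquad QV\leq C.
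\end{equation}
Consider the left actions on the Banach lattice $E=L^1(V\,dx)$.
By~\eqref{eq:Lyap}, $S_t$ has norm at most $C\e^{z_0t}$ and $Q$ is bounded from $L^1$ to $E$.
The semigroup $(S_t)$ is strongly continuous on $C_c(\X)$, which is dense in $E$ since $V$ is locally integrable.
So $(M_t)$ is a positive $C_0$-semigroup on $E$.
It is irreducible by~\eqref{eq:res} and~\eqref{eq:minor}, and its growth bound $\lambda$ satisfies $\lambda\geq z_*$ by~\eqref{eq:zstar}.

We bound its essential growth bound by the method of Voigt~\cite{Voigt}.
For a bounded set $K$, the map $u\mapsto(uQ)\1_K$ sends the unit ball of $L^1$ to functions dominated by $\bar q\1_K$, so it is weakly compact on $L^1$.
For $t>0$ the function $S_t\1$ tends to zero at infinity, because $a\to-\infty$ and $b$ grows at most linearly.
Hence $QS_t$ is a norm limit of weakly compact operators on $L^1$, and is weakly compact.
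The product of two such operators is compact by the Dunford-Pettis theorem, so $QS_{t_1}QS_{t_2}Q$ is compact on $E$ for $t_1,t_2>0$.
Denoting by $*$ the convolution in time, \eqref{eq:Duhamel} gives
\[M=S+S*QS+S*QS*QS+S*QS*QS*QM.\]
The last term is a strong integral of compact operators, so it is compact~\cite[Theorem~C.7]{EN}.
The other terms have norm at most $C(1+t^2)\e^{z_0t}$.
The essential growth bound is therefore at most $z_0<\lambda$.

\medskip

\paragraph{\bf Conclusion}
If the essential growth bound of a positive irreducible $C_0$-semigroup on a Banach lattice is smaller than its growth bound $\lambda$, then $\lambda$ is a simple isolated eigenvalue of the generator, with strictly positive eigenvectors, and the rescaled semigroup converges exponentially fast in norm to the corresponding projection~\cite[C-IV, Theorem~2.1 and Remarks~2.2]{Nagel}.
We thus get a positive probability density $\gamma\in E$, a function $0<h_0\leq CV$, and $\omega\in(0,\lambda-z_0)$, such that $\gamma M_t=\e^{\lambda t}\gamma$ and
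\[\big\|\e^{-\lambda t}uM_t-u(h_0)\gamma\big\|_E\leq C\e^{-\omega t}\|u\|_E\qquad\text{for all }u\in E.\]
For $\mu\in\M(V)$ we write $\mu M_t=\mu S_t+\int_0^t(\mu S_sQ)M_{t-s}\,ds$.
The measure $\mu S_sQ$ belongs to $E$, and by~\eqref{eq:Lyap} both $\mu S_s$ and $\mu S_sQ$ have norm at most $C\e^{z_0s}\|\mu\|_{\M(V)}$.
Applying the previous estimate under the integral, we obtain~\eqref{eq:conv} with $h=R_\lambda Qh_0$, which satisfies $0<h\leq CV$.
Taking $\mu=\gamma$, $\mu=\delta_x$ and $\mu=\delta_xM_t$ in~\eqref{eq:conv} gives $\gamma(h)=1$ and the equation for $h$.
Finally~\eqref{eq:convL1} holds because $V\in L^1+L^\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sub}]
If $\Gamma$ is empty, then $G(t)=0$ for large $t$ and there is nothing to prove.

The case of a manifold reduces to the Euclidean one.
Embed $\X$ in some $\R^D$, and identify a tubular neighborhood with a disc bundle $\pi:\widetilde\X\to\X$ in the normal bundle, endowed with a metric connection.
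Let $\tilde b$ be the horizontal lift of $b$ minus the radial vector field.
Its flow projects onto $\phi_t$ and contracts the fibers at rate one, so its trapped set is the zero section and~\ref{H:trans} holds.
With the fitness $a\circ\pi$, the function $G$ of a smaller disc bundle is comparable to that of $\X$.

So we assume $\X\subset\R^d$.
We write $\phi=\phi_1$, and $\Gamma_\eta$ for the open $\eta$-neighborhood of $\Gamma$.
The \emph{jumps} of a path $\mathbf x=(x_0,\dots,x_N)$ are the vectors $e_k=x_{k+1}-\phi(x_k)$, $0\leq k<N$.
The path is \emph{admissible} if $x_k\in\Gamma_\eta$ and $|e_k|<\eta$ for all $k$.
We take $\eta$ so small that $\phi_s(\Gamma_\eta)\subset U$ for $s\in[0,1]$ and that $A_1$ is H\"older continuous on $\Gamma_\eta$, and we will reduce it once more in Step~\#1.
All the constants below are independent of $N$ and of the path.

\medskip

\paragraph{\bf Step \#1}
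To an admissible path we associate the linear map $D:(\R^d)^{N+1}\times\R^N\to(\R^d)^N$ defined by
\[\big(D(v,\tau)\big)_k=v_{k+1}-\phi'(x_k)v_k-\tau_k\,b(\phi(x_k)),\qquad0\leq k<N.\]
We prove that for small $\eta$ the block tridiagonal matrix $\Delta=DD^*$ is invertible, with
\begin{equation}\label{eq:decay}
\big|(\Delta^{-1})_{kl}\big|\leq C\e^{-\kappa|k-l|}\qquad\text{for some }\kappa>0.
\end{equation}
For $\xi\in(\R^d)^N$, set $\xi_{-1}=\xi_N=0$ and
\[\rho_k(\xi)=\big|\xi_{k-1}-\phi'(x_k)^{\mathsf T}\xi_k\big|+\big|\xi_k\cdot b(\phi(x_k))\big|,\qquad0\leq k\leq N,\]
so that $\sum_k\rho_k(\xi)^2\leq2\|D^*\xi\|^2$.
We claim that there are $\eta$ and $C_0$ such that
\begin{equation}\label{eq:linf}
\max_k|\xi_k|\leq C_0\max_k\rho_k(\xi).
\end{equation}
If not, there is a sequence of paths, admissible for values of $\eta$ tending to zero, and of vectors $\xi$ with $\max|\xi_k|=1$ and $\max\rho_k(\xi)\to0$.
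Shift the indices so that $|\xi_0|=1$.
Since $\xi$ vanishes at both ends and the matrices $\phi'(x_k)$ and their inverses are bounded, both ends go to infinity.
Along a subsequence we obtain an orbit $(x_k)_{k\in\mathbb Z}$ of $\phi$ in $\Gamma$ and a bounded sequence $(\xi_k)_{k\in\mathbb Z}$ with
\[|\xi_0|=1,\qquad\xi_{k-1}=\phi'(x_k)^{\mathsf T}\xi_k,\qquad\xi_0\cdot b(x_1)=0.\]
For any $v$, the number $\xi_k\cdot\phi_k'(x_1)v$ does not depend on $k\in\mathbb Z$.
Letting $k\to\pm\infty$, we see that $\xi_0$ is also orthogonal to $E^s(x_1)$ and to $E^u(x_1)$.
This contradicts~\ref{H:trans}, and~\eqref{eq:linf} is proved.

Choose $\kappa_1>0$ with $C_0(\e^{\kappa_1}-1)\leq1/2$, fix $j$, and apply~\eqref{eq:linf} to $\tilde\xi_k=\e^{-\kappa_1|k-j|}\xi_k$.
As $\rho_k(\tilde\xi)\leq\e^{-\kappa_1|k-j|}\rho_k(\xi)+(\e^{\kappa_1}-1)|\tilde\xi_{k-1}|$, we get
\[|\xi_j|\leq2C_0\max_k\e^{-\kappa_1|k-j|}\rho_k(\xi).\]
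Squaring and summing over $j$ gives $\|\xi\|\leq C\|D^*\xi\|$.
Thus $c_1I\leq\Delta\leq C_1I$ for some $0<c_1<C_1$, and
\[\Delta^{-1}=C_1^{-1}\sum_{i\geq0}(I-\Delta/C_1)^i.\]
The $i$-th power has norm at most $(1-c_1/C_1)^i$, and its $(k,l)$ block vanishes when $i<|k-l|$.
This proves~\eqref{eq:decay}, by the standard argument for band matrices~\cite{DMS}.

\medskip

\paragraph{\bf Step \#2}
Fix $0\leq n<N$ and $w\in\R^d$, and let $\mathbf w=(w\1_{k=n})_{0\leq k<N}$.
On the open set of admissible paths, define the $C^1$ functions
\[(v,\tau)=D^*\Delta^{-1}\mathbf w,\qquad\text{so that}\qquad D(v,\tau)=\mathbf w.\]
The partial derivatives $\partial_{x_j}D$ and $\partial_{x_j}\Delta$ are bounded, and their nonzero blocks have indices within distance one of $j$.
Using~\eqref{eq:decay} and $\partial_{x_j}\Delta^{-1}=-\Delta^{-1}(\partial_{x_j}\Delta)\Delta^{-1}$, we find
\begin{equation}\label{eq:vtau}
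|v_k|+|\tau_k|\leq C|w|\e^{-\kappa|k-n|},\qquad|\partial_{x_j}v_k|+|\partial_{x_j}\tau_k|\leq C|w|\e^{-\kappa|k-j|-\kappa|j-n|}.
\end{equation}
Define $\sigma_0,\dots,\sigma_N$ by $\sigma_{n+1}=0$ and $\sigma_k-\sigma_{k+1}=\tau_k$, and consider the vector field $Z=(Z_0,\dots,Z_N)$ on the set of admissible paths given by
\[Z_k=v_k+\sigma_k\,b(x_k).\]
Since $\phi'(x)b(x)=b(\phi(x))$, we have
\begin{equation}\label{eq:Z}
|Z_k|\leq C|w|,\qquad r_k:=Z_{k+1}-\phi'(x_k)Z_k=w\1_{k=n}+\sigma_{k+1}\big(b(x_{k+1})-b(\phi(x_k))\big).
\end{equation}

The change of coordinates $\mathbf x\mapsto(x_0,e_0,\dots,e_{N-1})$ is triangular with unit Jacobian, so it preserves divergences.
In the new coordinates $Z$ reads $(Z_0,r_0,\dots,r_{N-1})$, with $r_n=w$ and
\[r_k=\sigma_{k+1}\big(b(\phi(x_k)+e_k)-b(\phi(x_k))\big)\qquad\text{for }k\neq n.\]
Hence $Z$ is tangent to the set $\Sigma=\{e_k=0\text{ for all }k\neq n\}$.
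As $x_k$ does not depend on $e_k$, on $\Sigma$ we have $\Div_{e_k}r_k=\sigma_{k+1}\Div b(x_{k+1})$ for every $k$, including $k=n$ where both sides vanish.
In the old coordinates, the divergence of $Z$ is
\[\sum_{k=0}^N\Big(\Div_{x_k}v_k+b(x_k)\cdot\nabla_{x_k}\sigma_k+\sigma_k\Div b(x_k)\Big).\]
The sum of the last terms may be of order $N$, but it cancels with $\sum_k\Div_{e_k}r_k$ except for the index $k=0$.
Denote by $\Div^\Sigma Z_0$ the divergence of $Z_0$ with respect to $x_0$, the jumps being fixed.
On $\Sigma$ we obtain, thanks to~\eqref{eq:vtau},
\begin{equation}\label{eq:divZ}
\big|\Div^\Sigma Z_0\big|=\Big|\sigma_0\Div b(x_0)+\sum_{k=0}^N\big(\Div_{x_k}v_k+b(x_k)\cdot\nabla_{x_k}\sigma_k\big)\Big|\leq C|w|.
\end{equation}

\medskip

\paragraph{\bf Step \#3}
Let $U'=\Gamma_{\eta/2}$, $x\in U'[N+1]$ and $|w|\leq\delta$.
Let $\mathbf x(\theta)$ be the integral curve of $Z$ which starts from the true orbit $x_k(0)=\phi_k(x)$.
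By~\eqref{eq:Z}, if $\delta$ is small enough, this curve remains admissible for $\theta\in[0,1]$, and its only jump is $e_n=\theta w$.
Set
\[y=\Psi_w(x):=x_0(1),\qquad y'=x_{n+1}(1)=\phi_{n+1}(y)+w.\]
Then $y\in U[n+1]$ and $y'\in U[N-n]$.
The point $x_0(\theta)$ solves an ordinary differential equation whose right-hand side is $Z_0$, evaluated at the jumps $\theta\mathbf w$.
So $\Psi_w$ is injective, and its Jacobian is at least $\e^{-C\delta}$ by~\eqref{eq:divZ} and Liouville's formula.

We next compare the fitness accumulated along the two paths.
Let $s_-(\theta)$ and $s_+(\theta)$ be the integrals of $\sigma_0$ and $\sigma_N$ along the curve, and write $s=s_-$ when $k\leq n$ and $s=s_+$ when $k>n$.
By~\eqref{eq:vtau} we have $|s|\leq C\delta$ and $|\sigma_k-\dot s|\leq C\delta\e^{-\kappa|k-n|}$. Since
\[\frac d{d\theta}\phi_{-s(\theta)}(x_k(\theta))=\phi_{-s}'(x_k)\big(v_k+(\sigma_k-\dot s)b(x_k)\big),\]
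it follows that $|\phi_{-s(1)}(x_k(1))-x_k(0)|\leq C\delta\e^{-\kappa|k-n|}$.
Summing over $k$ and using the H\"older continuity of $A_1$, we get
\[\big|A_{n+1}(\phi_{-s_-(1)}(y))+A_{N-n}(\phi_{-s_+(1)}(y'))-A_{N+1}(x)\big|\leq C.\]
Removing the two time shifts only modifies the integrals on intervals of length at most $C\delta$, where $a$ is bounded. Therefore
\[A_{N+1}(x)\leq A_{n+1}(y)+A_{N-n}(y')+C.\]

\medskip

\paragraph{\bf Conclusion}
Take $n=p-1$ and $N=p+m-1$.
The change of variable $y=\Psi_w(x)$ gives, for every $|w|\leq\delta$,
\[G_{U'}(p+m)\leq C\int_{U[p]}\e^{A_p(y)}\,\big(\1_{U[m]}\e^{A_m}\big)(\phi_p(y)+w)\,dy.\]
Integrating over $|w|\leq\delta$ we obtain $G_{U'}(p+m)\leq C\delta^{-d}G(p)G(m)$.
It remains to apply~\eqref{eq:cut} with $U$ and $U'$ in place of $B$ and $U$.
\end{proof}

\

We close this section with four examples in which the convergence fails for small mutation rates.
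In the first three, $P=0$ and $G$ is integrable, so the second part of Proposition~\ref{prop:crit} applies.

\smallskip

\emph{In dimension one, \ref{H:trans} is necessary for the convergence to hold for all H\"older $a$ and all $q$.}
Assume that $b(x_*)=b'(x_*)=0$ for some $x_*\in\X$, and take $a(x)=-d(x,x_*)^{1/4}$.
Along an orbit in $U$, the inverse of the distance to $x_*$ has a bounded derivative.
For large $t$, the points at distance at least $t^{-2}$ from $x_*$ thus satisfy $A_t\leq-c\sqrt t$, while those at distance at most $c/t$ stay in $U$ and satisfy $A_t\geq-Ct^{3/4}$.
So $\e^{-o(t)}\leq G(t)\leq Ct^{-2}$.

\smallskip

\emph{Hyperbolicity of the equilibria cannot replace~\ref{H:trans}.}
In the plane, let
\[H=\tfrac12x_2^2-\tfrac12x_1^2+\tfrac14x_1^4,\qquad\X=\{|H|<\tfrac18\},\]
and take $b=\nabla^\perp H-H\nabla H$ and $a=-|\nabla H|^2$ near $\overline\X$.
Then $\X$ is forward invariant and $\e^{A_t}=(H\circ\phi_t)/H\leq1$.
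The trapped set $\{H=0\}$ consists of a hyperbolic saddle at the origin and two homoclinic loops.
The only invariant probability measure is $\delta_0$, so $A_t/t\to0$ uniformly and $P=0$.
Fix a small disc around the origin.
Before a large time $t$, an orbit is either outside this disc at $\sqrt t/2$ integer times at least, or inside it at $\sqrt t/2$ consecutive integer times at least.
In the first case each of these times reduces $|H|$ by a fixed factor, and in the second case the orbit comes within $C\e^{-c\sqrt t}$ of the saddle.
In both cases $|H\circ\phi_t|\leq C\e^{-c\sqrt t}$, so that $\e^{A_t}\leq C\e^{-c\sqrt t/2}|H|^{-1/2}$.
As $|H|^{-1/2}$ is integrable, so is $G$.

\smallskip

\emph{Continuity cannot replace~\ref{H:holder}.}
For $\X=(-1,1)$, $b(x)=-x$ and $a=-2/\ell$ with $\ell(x)=\log(\e/|x|)$, we find $\e^{A_t}=(1+t/\ell)^{-2}$, and $G(t)$ is of order $t^{-2}$.

\smallskip

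\emph{Singular kernels cannot be allowed when $d\geq2$.}
On $\R^2$ take $b=(1,0)$ and $a=-x_1^2-|x_2|^{1/2}$, and add to $\varepsilon q$, where $q=\1_{|x-y|<1}$, the mutations which displace only $x_1$, uniformly in $(-1,1)$.
For $\varepsilon=0$ the semigroup $\widetilde S$ satisfies $\widetilde S_t\1(x)=m_t(x_1)\e^{-t|x_2|^{1/2}}$, where $\e^{-\lambda_1t}m_t$ converges uniformly to a bounded positive function for some $\lambda_1$, by~\cite[Theorem~2.1]{CG}.
Hence $\int_0^\infty\e^{-\lambda_1t}\widetilde S_t\1\,dt\leq C|x_2|^{-1/2}$, and the argument around~\eqref{eq:small} applies with $\widetilde S$ and $\lambda_1$ in place of $S$ and $P$.

\

\section{An application in population dynamics}\label{sec:app}

We now let the mutation rate go to zero and ask which orbits of the drift are selected.
In this section $\X$ is a compact manifold, $a$ is H\"older continuous, and $b$ is a $C^\infty$ Axiom~A field with the strong transversality property.
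Its nonwandering set is thus a finite disjoint union of hyperbolic equilibria and hyperbolic basic sets.
We fix $q$ satisfying~\eqref{eq:q} and denote by $(\lambda_\varepsilon,\gamma_\varepsilon,h_\varepsilon)$ the triplet given by Theorem~\ref{th:main} for the kernel $\varepsilon q$.
The probability density $h_\varepsilon\gamma_\varepsilon$ is the stationary law of the Doob transform, which describes the traits along the ancestral line of a typical individual.

\

For an invariant probability measure $\nu$ of the flow, let $\Ent(\nu)$ be its Kolmogorov-Sinai entropy for $\phi=\phi_1$, and let $\chi(\nu)$ be the integral of the sum of its positive Lyapunov exponents.
We set
\[\F(\nu)=\nu(a)+\Ent(\nu)-\chi(\nu)\qquad\text{and}\qquad\beta=\max_\nu\nu(a).\]
The entropy is upper semicontinuous~\cite{Newhouse}, and $\chi(\nu)$ is the integral of the unstable expansion rate, which is continuous on the nonwandering set.
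So $\F$ is affine and upper semicontinuous, and it attains its maximum, which is a topological pressure.

\begin{theo}\label{th:application}
Under the above assumptions, the following holds.
\begin{enumerate}[label=(\roman*), parsep=1mm]
\item For all $\varepsilon>0$ we have $\lambda_\varepsilon>\max\F$, and $\lambda_\varepsilon\to\max\F$ as $\varepsilon\to0$.
\item Every weak limit point of $h_\varepsilon\gamma_\varepsilon$ as $\varepsilon\to0$ is an invariant measure which maximizes $\F$.
\item The growth bound of the semigroup in $L^1$ is $\max(\lambda_\varepsilon,\beta)$, and $h_\varepsilon$ is not in $L^\infty$ if $\lambda_\varepsilon<\beta$.
This inequality holds for all small $\varepsilon$, unless some invariant measure satisfies both $\nu(a)=\beta$ and $\Ent(\nu)=\chi(\nu)$.
\end{enumerate}
\end{theo}

\

Selection therefore does not retain the fittest orbit.
It maximizes the mean fitness, minus the rate $\chi-\Ent$ at which the drift expels the neighboring traits.
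For a gradient drift,
\[\max\F=\max_{b(x)=0}\big\{a(x)-\text{sum of the positive eigenvalues of }b'(x)\big\},\]
and this is smaller than $\beta$ unless one of the fittest equilibria is a sink.
For instance, $b=\sin x$ and $a=\cos x$ on the circle give $\beta=1$ and $\max\F=0$.
For a transitive Anosov drift, $\max\F<\beta$ unless the Sinai-Ruelle-Bowen measure maximizes the mean fitness.

Whenever $\max\F<\beta$ and $\varepsilon$ is small, the spectral bound, which coincides in $L^1$ with the growth bound, overestimates the growth of every bounded solution.
In particular the $L^\infty$ norm cannot be removed from~\eqref{eq:convL1}, in contrast with~\cite{CG}.
A selection of equilibrium states similar to~(ii) was obtained in~\cite{BCL} for expanding repellers, with a noise that is small and frequent rather than large and rare.

\medskip

The proof relies on the following identification of $P$.
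The lower bound comes from~\cite{BR}.
For the upper bound we use Yomdin's theory to pass from volumes to separated sets, as in Kozlovski's formula~\cite{Kozlovski}; transversality is what connects the different basic sets.

\begin{lem}\label{lem:pressure}
We have $P=\max\F$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:pressure}]
Denote by $\B_n(x,\delta)$ the set of points whose orbit under $\phi$ stays $\delta$-close to that of $x$ up to time $n$.

\medskip

\paragraph{\bf Step \#1}
Let $\Lambda$ be a basic set or an equilibrium, and let $J_n^u$ be the Jacobian of $\phi_n$ along its unstable bundle.
The volume lemma (\cite[Lemma~4.2]{BR}, and~\cite[Lemma~4.7]{Bowen} for an equilibrium) states that, for small $\delta$, the volume of $\B_n(x,\delta)$ is at least $c_\delta/J^u_n(x)$ for all $x\in\Lambda$ and $n\geq1$.
If $\mathcal E\subset\Lambda$ is $(n,2\delta)$-separated, the sets $\B_n(x,\delta)$, $x\in\mathcal E$, are disjoint, so that
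\[G(n)\geq c_\delta\,\e^{-n\,o_\delta(1)}\sum_{x\in\mathcal E}\frac{\e^{A_n(x)}}{J^u_n(x)},\]
where $o_\delta(1)\to0$ as $\delta\to0$ by uniform continuity of $A_1$.
The variational principle~\cite[Theorem~9.10]{Walters} gives $P\geq\F(\nu)$ for every invariant measure carried by $\Lambda$.
Any invariant measure is a convex combination of such measures, so $P\geq\max\F$.

\medskip

\paragraph{\bf Step \#2}
Let $\omega_n(x)$ be the volume of the symmetric convex body
\[K_n(x)=\{v\in T_x\X:\ |\phi_k'(x)v|\leq1\text{ for }0\leq k\leq n\}.\]
It is a positive continuous function of $x$. We claim that for some $C_0$ and all $n,m\geq1$
\begin{equation}\label{eq:omega}
\omega_{n+m}(x)\leq C_0\,\omega_n(x)\,\omega_m(\phi_n(x)).
\end{equation}
Put $K^-=\phi_n'(x)K_n(x)$ and $K^+=K_m(\phi_n(x))$, so that $\phi_n'(x)K_{n+m}(x)=K^-\cap K^+$.
Apply~\eqref{eq:Z} along the true orbit of $x$, with the jump at the index $n-1$, and project onto $T\X$.
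For any tangent vector $w$ at $\phi_n(x)$, this gives $w=Z_n-\phi_n'(x)Z_0$ with $Z_n\in C|w|K^+$ and $Z_0\in C|w|K_n(x)$.
Hence $K^-+K^+$ contains a ball of fixed radius.
By convexity and symmetry, $\1_{K^-}*\1_{K^+}\geq2^{-d}|K^-\cap K^+|$ on $\frac12(K^-+K^+)$, and integrating yields the Rogers-Shephard type inequality
\[|K^-\cap K^+|\,|K^-+K^+|\leq4^d|K^-|\,|K^+|.\]
Dividing by the Jacobian of $\phi_n$ gives~\eqref{eq:omega}.

Fix $m$ and set $g_m=A_1+\frac1m\log(C_0\omega_m)$.
Cutting an orbit into blocks of length $m$ and averaging over the $m$ possible offsets, we deduce from~\eqref{eq:omega} that
\begin{equation}\label{eq:blocks}
A_n+\log\omega_n\leq C_m+\sum_{k<n}g_m\circ\phi_k\qquad\text{for all }n\geq1.
\end{equation}

\medskip

\paragraph{\bf Step \#3}
Yomdin's reparametrization lemma~\cite{Buzzi,Yomdin} states that, $\phi$ being $C^\infty$, for every $\eta>0$ and every small enough $\delta$, each set $\B_n(x,\delta)$ is covered by the images of at most $C\e^{\eta n}$ smooth maps $\psi:[0,1]^d\to\X$ such that $\|(\phi_k\circ\psi)'\|\leq1$ for $0\leq k\leq n$, with $C$ independent of $x$ and $n$.
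The derivative of such a map sends the unit ball into $K_n\circ\psi$, so its Jacobian is at most $C\omega_n\circ\psi$.
Take $\delta$ so small that $g_m$ varies by at most $\eta$ between $\delta$-close points, and let $\mathcal E$ be a maximal $(n,\delta)$-separated subset of $\X$.
The area formula and~\eqref{eq:blocks} give
\[G(n)\leq C\e^{\eta n}\sum_{x\in\mathcal E}\ \sup_{\B_n(x,\delta)}\e^{A_n}\omega_n\leq C\e^{C_m+2\eta n}\sum_{x\in\mathcal E}\exp\Big(\sum_{k<n}g_m(\phi_k(x))\Big).\]
By the variational principle, $P\leq\sup_\nu\{\Ent(\nu)+\nu(g_m)\}$, where $\nu$ runs over the $\phi$-invariant probability measures.

Let $\Pi_m(x)$ be the product of the singular values of $\phi_m'(x)$ which exceed one.
Since $K_m(x)\subset\{|v|\leq1,\ |\phi_m'(x)v|\leq1\}$, we have $\omega_m\leq2^d/\Pi_m$.
The sequence $\log\Pi_m$ is subadditive and $\chi(\nu)=\inf_m\frac1m\nu(\log\Pi_m)$. Therefore
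\[\Ent(\nu)+\nu(g_m)\leq\Ent(\nu)+\nu(A_1)-\chi(\nu)+\frac{\log(2^dC_0)}m=\F(\bar\nu)+\frac{\log(2^dC_0)}m,\]
where $\bar\nu=\int_0^1(\phi_s)_*\nu\,ds$ is invariant under the flow.
Letting $m\to\infty$ gives $P\leq\max\F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:application}]
(i) Proposition~\ref{prop:crit} gives $\lambda_\varepsilon>P$.
For any $z>P$, \eqref{eq:small} and~\eqref{eq:convL1} give $\lambda_\varepsilon<z$ when $\varepsilon$ is small.
We conclude with Lemma~\ref{lem:pressure}.

\medskip

(ii) We display the dependence on the fitness by writing $\lambda_\varepsilon(a)$ and $P(a)$.
Let $g$ be H\"older continuous.
By iteration of~\eqref{eq:Duhamel}, the mass $\int M_t\1$ is the integral of $\exp\int_0^ta(X_s)\,ds$ against a measure on the paths $X$ which does not depend on $a$.
So $\theta\mapsto\lambda_\varepsilon(a+\theta g)$ is convex and Lipschitz.
For small $\theta$, the proof of Proposition~\ref{prop:crit} applies to $a+\theta g$ in the same space $E$, and $\lambda_\varepsilon(a+\theta g)$ is the continuation of the simple isolated eigenvalue $\lambda_\varepsilon(a)$ under the bounded perturbation $\theta g$.
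Its derivative at $\theta=0$ is thus $\int gh_\varepsilon\gamma_\varepsilon$, and by convexity
\[\lambda_\varepsilon(a+g)\geq\lambda_\varepsilon(a)+\int_\X g\,h_\varepsilon\gamma_\varepsilon.\]
If $\nu$ is a limit point of $h_\varepsilon\gamma_\varepsilon$, then~(i) gives $P(a+g)\geq P(a)+\nu(g)$.
By Lemma~\ref{lem:pressure} and density, this says that $\nu$ is a subgradient at $a$ of the Legendre transform of the functional equal to $\chi-\Ent$ on the invariant probability measures and to $+\infty$ elsewhere.
This functional is convex and lower semicontinuous, so by the Fenchel-Moreau theorem $\nu$ is invariant and maximizes $\F$.

\medskip

(iii) The norm of $M_t$ on $L^1$ is $\|M_t\1\|_{L^\infty}$, and it is classical that $\frac1t\max A_t\to\beta$.
Since $M_t\1\geq\e^{A_t}$ and $\gamma_\varepsilon M_t=\e^{\lambda_\varepsilon t}\gamma_\varepsilon$, the growth bound is at least $\max(\lambda_\varepsilon,\beta)$.
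Applying~\eqref{eq:convL1} to $u_0=q(x,\cdot)$ gives $QM_t\1\leq C\e^{\lambda_\varepsilon t}$, and the reverse inequality follows from~\eqref{eq:Duhamel}.

We have $h_\varepsilon=\varepsilon R_{\lambda_\varepsilon}Qh_0$ for a positive function $h_0$, and $Qh_0$ is bounded below by~\eqref{eq:q} and compactness.
So $h_\varepsilon\geq cV_{\lambda_\varepsilon}$.
If $h_\varepsilon\in L^\infty$, then~\eqref{eq:StV} gives $\max\e^{A_t}\leq C\e^{\lambda_\varepsilon t}$, that is $\beta\leq\lambda_\varepsilon$.

Finally, Ruelle's inequality $\Ent\leq\chi$~\cite{Ruelle} shows that $\max\F\leq\beta$, with equality if and only if some invariant measure satisfies $\nu(a)=\beta$ and $\Ent(\nu)=\chi(\nu)$.
If there is none, then $\lambda_\varepsilon<\beta$ for small $\varepsilon$ by~(i).
\end{proof}

\end{document}
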